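\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Aut}{\mathcal{P}}
\newcommand{\Root}{\mathsf{root}}
\newcommand{\Up}{\mathsf{up}}
\newcommand{\Low}{\mathsf{low}}
\newcommand{\Last}{\mathsf{end}}
\newcommand{\Build}{\mathit{build}}
\newcommand{\Chk}{\mathit{check}}
\newcommand{\Open}{\mathtt{open}}
\newcommand{\Next}{\mathtt{next}}
\newcommand{\Start}{\mathtt{start}}
\newcommand{\Pop}{\mathtt{pop}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{On the Undecidability of Regularity for\\ History-Deterministic Pushdown Automata}
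\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regularity problem for history-deterministic pushdown automata, whose nondeterministic choices can be made from the input read so far. For deterministic pushdown automata, Stearns proved in 1967 that regularity is decidable. History-deterministic ones retain a decidable universality problem, and can even be tested for equivalence with any given finite automaton. We show that their regularity problem is nevertheless undecidable, and in fact $\Sigma^0_1$-complete. This holds already for automata over two letters that have no $\varepsilon$-transitions and only accepting states. Furthermore, when the language is regular, no computable function bounds the size of the smallest equivalent finite automaton. On infinite words, we obtain that $\omega$-regularity is undecidable for history-deterministic pushdown automata with a safety condition.
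\end{abstract}

\section{Introduction}

\emph{History-deterministic} (HD) automata, also known as good-for-games automata, are due to Henzinger and Piterman~\cite{HP06} and to Colcombet~\cite{Col09}. Such an automaton may be nondeterministic, but it must admit a strategy that chooses transitions as the letters arrive and that accepts every word of the language. For many algorithmic purposes, this is as good as determinism.

The notion was carried over to pushdown automata (PDA) by Lehtinen and Zimmermann~\cite{LZ22} on infinite words. Guha, Jecker, Lehtinen and Zimmermann~\cite{GJLZ24} then treated finite words, and proved that HD-PDA
\begin{itemize}
\item lie strictly between deterministic PDA (DPDA) and general PDA in expressive power,
\item can be exponentially smaller than equivalent DPDA,
\item and have decidable universality and synthesis problems.
\end{itemize}
A more liberal restriction, explorability, was recently studied by Bedi and Lehtinen~\cite{BL25}.

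One of the classical differences between DPDA and PDA concerns the \emph{regularity problem}: does a given automaton recognise a regular language? For DPDA it is decidable, by a theorem of Stearns~\cite{Ste67}, and Valiant~\cite{Val75} showed that an equivalent deterministic finite automaton (DFA), if there is one, needs at most doubly exponentially many states. Both results have been extended to nondeterministic pushdown systems, with bisimilarity in place of language equivalence~\cite{Jan20,GP23}. For the languages of general PDA, regularity is undecidable~\cite{BPS61,Gre68} and the size of the DFA has no computable bound~\cite{MF71}.

To our knowledge, it has remained open on which side HD-PDA fall. The usual undecidability proof reduces from universality, which is decidable for them. In fact, an HD-PDA can be compared with any given DFA, so any computable analogue of Valiant's bound would yield an algorithm. We show that there is neither such a bound nor an algorithm.

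\subsection*{Contributions}

\paragraph{Deciding regularity.}
We translate a two-counter machine into an HD-PDA whose language is regular if the machine halts, and is not even deterministic context-free otherwise (Theorem~\ref{thm:main}). It follows that regularity of HD-PDA is $\Sigma^0_1$-complete. The automata have no $\varepsilon$-transitions and all their states are accepting. They are HD whether or not the machine halts, so the result is independent of the known undecidability of history-determinism itself~\cite{GJLZ24}.

The same automata show that $\omega$-regularity is undecidable for HD-PDA on infinite words, already with a safety condition. In contrast, it is decidable for deterministic PDA with the more general weak condition~\cite{LR12}.

\paragraph{Succinctness on regular languages.}
We show that the size gap between HD-PDA and finite automata exceeds every computable function. For describing regular languages, history-determinism thus turns the doubly exponential gap of DPDA into a non-recursive one.

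\paragraph{Numbers that certify each other.}
HD automata with several counters can simulate a counter machine by escaping to an accepting sink whenever the input misreports a test~\cite{BPT23,EGGJLZ}. With a single stack this is not directly possible. An HD-PDA can only profit from a comparison of two numbers by choosing between two continuations, one of which accepts more words than the other. This is the mechanism behind the language $\{a^i\$a^j\$b^k\$ \mid k\le\max(i,j)\}$ of~\cite{GJLZ24}, and we use it too. However, it destroys the compared numbers and exposes one of them in the language. If the input can supply arbitrarily large numbers, the language is non-regular whatever the machine does.

We therefore allow a number on the stack to grow only by one unit at a time, and require a \emph{certificate} for each increment. A certificate is a sufficiently long computation of the machine, which is pushed above the number and then verified while being popped. It consists of numbers that have to be built under the same rule. If the machine halts, long certificates do not exist, and all numbers stay bounded. The stack can still grow without bound, but we arrange that only a bounded part of it can ever be uncovered again.

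\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:stack} describes certificates in terms of an abstract stack of numbers, and Section~\ref{sec:automaton} implements this stack by an HD-PDA. Section~\ref{sec:undec} proves the main theorem and its consequences. The details of two routine encodings are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and automata.}
The \emph{residual} of a language $L\subseteq\Sigma^*$ by a word $u$ is $u^{-1}L=\{w\mid uw\in L\}$. A language is regular if and only if it has finitely many residuals, and their number is then the size of its minimal DFA.

A \emph{real-time PDA} $\Aut$ has an input alphabet $\Sigma$, a finite set $Q$ of states with an initial state and a subset of accepting states, a stack alphabet $\Gamma$ with a bottom symbol, and a set of transitions $\Delta\subseteq Q\times\Gamma\times\Sigma\times Q\times\Gamma^{\le2}$. The bottom symbol is never removed or added. A \emph{configuration} consists of a state and a stack content, written with its top on the left. A transition $(q,X,\sigma,q',\beta)$ makes $(q',\beta\gamma)$ a \emph{$\sigma$-successor} of $(q,X\gamma)$. General PDA may also have $\varepsilon$-transitions.

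We write $L(c)$ for the set of words on which some run leads from the configuration $c$ to an accepting state. The language $L(\Aut)$ is that of the initial configuration, in which the stack holds only the bottom symbol. A \emph{safety} PDA is one whose states are all accepting. Its language is closed under prefixes.

\paragraph{History-determinism.}
A \emph{resolver} for $\Aut$ is a function that selects a transition given the run so far and the next letter, such that on every $w\in L(\Aut)$ the selected transitions form an accepting run. The automaton is HD if it has a resolver. In the presence of $\varepsilon$-transitions, the resolver keeps selecting transitions until the letter is consumed~\cite{GJLZ24}. We use the following standard criterion, in which a $\sigma$-successor of $c$ is called \emph{greatest} if its language includes the languages of all $\sigma$-successors of $c$.

\begin{lemma}\label{lem:greedy}
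Let $\Aut$ be a real-time PDA in which, for every letter $\sigma$, every reachable configuration with a $\sigma$-successor has a greatest one. Then always moving to a greatest successor is a resolver.
\end{lemma}

\begin{proof}
The language $\sigma^{-1}L(c)$ is the union of the languages of the $\sigma$-successors of $c$. If it is nonempty, it is therefore the language of a greatest one. By induction, on every prefix $u$ of a word $w\in L(\Aut)$ the selected run exists and ends in a configuration with language $u^{-1}L(\Aut)$. For $u=w$ this language contains $\varepsilon$, so the state reached is accepting.
\end{proof}

\paragraph{Expanding functions.}
It is convenient to represent a configuration of a machine by a single number, following Minsky~\cite{Min67} and Conway~\cite{Con72}.

\begin{definition}
An \emph{expanding function} is a function $f\colon\Nat\to\Nat$, given by integers $d\ge1$ and $p_0,\dots,p_{d-1}\ge0$ through
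\[ f(n)=\frac{p_{n\bmod d}}{d}\cdot n, \]
such that $f(n)=0$ or $f(n)>n$ for every $n$. Its \emph{orbit} is the sequence defined by $x_0=1$ and $x_{i+1}=f(x_i)$. Its \emph{running time} is the least $t$ with $x_t=0$, or $\infty$ if there is none. We say that $f$ \emph{halts} if $t<\infty$.
\end{definition}

The nonzero elements of the orbit increase strictly. More precisely, $x_{i+1}\ge(1+1/d)\,x_i$ whenever $i+1<t$.

\begin{proposition}\label{prop:conway}
From a two-counter machine one can compute an expanding function that halts if and only if the machine halts when started with empty counters.
\end{proposition}

This is the usual prime encoding, with an extra factor that forces growth; see Appendix~\ref{ap:prelim}. From now on we fix an expanding function $f$, with orbit $x_0,x_1,\dots$ and running time $t$.

\section{A Stack of Certified Numbers}\label{sec:stack}

In this section we describe a system that manipulates a stack of numbers, in which every pop is subject to linear inequalities. We show that its numbers can become arbitrarily large if $f$ does not halt. If $f$ halts, both the numbers and the accessible depth of the stack are bounded.

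\subsection{Positions, Moves and Guards}

A \emph{block} is a pair $(T,n)$ of a \emph{type} $T\in\{\Root,\Up,\Low,\Last\}$ and an integer \emph{value} $n\ge1$. A \emph{block stack} is a sequence $(T_1,n_1)\cdots(T_k,n_k)$, listed from the top, such that
\begin{itemize}
\item $T_k=\Root$, and no other block has this type;
\item if $T_i=\Up$ then $T_{i+1}\in\{\Low,\Last\}$;
\item if $T_i=\Low$ then $T_{i+1}=\Up$.
\end{itemize}
A \emph{position} is a block stack together with a \emph{phase}, either $\Build$ or $\Chk$. In the check phase we require $T_1\ne\Root$. The initial position has the phase $\Build$ and the single block $(\Root,1)$.

\begin{definition}[Moves]
The following moves are available in a build position.
\begin{itemize}
\item $\Open$ pushes the block $(\Last,1)$.
\item $\Next$ pushes $(\Up,1)$ if $T_1\in\{\Low,\Last\}$, and pushes $(\Low,1)$ if $T_1=\Up$. It is not available if $T_1=\Root$.
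\item $\Start$ changes the phase to $\Chk$. It is available only if the top block is $(\Up,1)$.
\end{itemize}
A check position has a single available move.
\begin{itemize}
\item $\Pop$ removes the top block. If that block had type $\Last$, the move also adds $1$ to the value of the new top block and changes the phase to $\Build$.
\end{itemize}
We write $\pi\cdot\mu$ for the position reached from $\pi$ by a move, or a sequence of moves, $\mu$.
\end{definition}

\begin{definition}[Guards]
The \emph{guard} of a check position depends on the type of its top block:
\[
\begin{array}{ll}
T_1=\Up: & n_2\le n_1 \quad\text{and}\quad n_2+n_3\le n_1+f(n_1),\\[2pt]
T_1=\Low: & n_2+n_3\ge 2f(n_1),\\[2pt]
T_1=\Last: & n_2\ge n_1.
\end{array}
\]
A sequence of available moves is \emph{legal} if each of its pops is made in a position whose guard holds. A \emph{legal play} is a finite legal sequence from the initial position, and a position is \emph{legal} if some legal play ends in it.
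\end{definition}

The conditions on block stacks ensure that all blocks mentioned in a guard exist. Notice that a guard bounds the deeper blocks either only from above or only from below. This is what will allow an HD-PDA to enforce it.

\subsection{Certificates}

A \emph{check} in a play is a maximal series of consecutive pops. It is \emph{complete} if its last pop removes a block of type $\Last$. Values change only through the increment at the end of a complete check. For $m<t$, the $m$th \emph{certificate} is the sequence of blocks
\[ C_m=(\Up,x_0)(\Low,x_0)\;\cdots\;(\Up,x_{m-1})(\Low,x_{m-1})\;(\Up,x_m)(\Last,x_m). \]
Each orbit element is written twice. The first copy bounds the next element from above, and the second copy bounds it from below.

\begin{lemma}[Soundness]\label{lem:sound}
In a legal play, the blocks removed by a check, complete or not, have the values $x_0,x_0,x_1,x_1,x_2,\dots$ in this order. A complete check removes $C_m$ for some $m<t$, and the value $j$ that it increments satisfies $x_m\le j\le x_{m+1}$.
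\end{lemma}

\begin{proof}
Number the blocks present at the beginning of the check by $0,1,2,\dots$ from the top, and let $v_0,v_1,v_2,\dots$ be their values. The check follows a move $\Start$, so block $0$ is $(\Up,1)$. Among the removed blocks, those with an even number thus have type $\Up$. Those with an odd number have type $\Low$, except for the last block of a complete check.

We show by induction on $i$ that if the check removes block $2i$, then $v_{2i}=v_{2i+1}=x_i$. For $i=0$, the guard gives $1\le v_1\le v_0=1$. Now suppose that the check removes block $2i+2$. By induction $v_{2i}=v_{2i+1}=x_i$, so the guards for removing the blocks $2i$, $2i+1$ and $2i+2$ give, respectively,
\[ v_{2i+2}\le x_{i+1},\qquad v_{2i+2}+v_{2i+3}\ge 2x_{i+1},\qquad v_{2i+3}\le v_{2i+2}. \]
Both $v_{2i+2}$ and $v_{2i+3}$ are at most $x_{i+1}$ and their sum is at least $2x_{i+1}$. Hence both equal $x_{i+1}$.

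If the check is complete and its last block has number $2m+1$, then $x_m=v_{2m}\ge1$. So $m<t$ and the check removes $C_m$. For $j=v_{2m+2}$, the guard of block $2m$ gives $j\le x_{m+1}$, and the guard of block $2m+1$ gives $j\ge x_m$.
\end{proof}

Conversely, the recursive demand for certificates can always be met below an orbit element.

\begin{lemma}[Completeness]\label{lem:complete}
For every $m$ with $m+1<t$, there is a legal play whose last move removes the block $(\Last,x_m)$.
\end{lemma}

\begin{proof}
We prove the following claim by strong induction on $j$.
\begin{quote}
Let $x_m\le j<x_{m+1}$, and let $\pi$ be any build position whose top block has value $j$. Then some legal sequence leads from $\pi$ to the same position with this value replaced by $j+1$, and its last move removes $(\Last,x_m)$.
\end{quote}
Every $j'$ with $1\le j'<x_m$ is smaller than $j$ and satisfies $x_i\le j'<x_{i+1}$ for some $i<m$. By induction, in the build phase we can therefore raise a top block from $1$ to any value up to $x_m$, leaving the blocks beneath it unchanged.

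From $\pi$, play $\Open$ and raise the new block to $x_m$. Then play $\Next$ a total of $2m+1$ times, raising the new blocks in turn to $x_m,x_{m-1},x_{m-1},\dots,x_0,x_0$. This puts $C_m$ on top of the stack of $\pi$. Finally, play $\Start$ followed by $2m+2$ pops. For $i<m$, the guards of $(\Up,x_i)$ and $(\Low,x_i)$ hold with equality. The guard of $(\Up,x_m)$ holds because $j\le x_{m+1}$, and that of $(\Last,x_m)$ holds because $j\ge x_m$. The last pop increments $j$, which proves the claim.

The lemma follows by using the claim to raise the root block from $1$ to $x_m+1$.
\end{proof}

\subsection{The Accessible Part of the Stack}

Legal positions can have arbitrarily many blocks, since $\Open$ can be repeated freely. The guard of the type $\Last$ ensures that most of these blocks are buried for good.

\begin{lemma}\label{lem:bounded}
Suppose that $f$ halts, and let $\pi$ be a legal position.
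\begin{enumerate}
\item Every value in $\pi$ is at most $x_{t-1}+1$.
\item Every legal sequence of moves from $\pi$ removes at most $2t$ of the blocks present in $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blocks are created with value $1$. By Lemma~\ref{lem:sound}, a value can be incremented only if it is at most the largest orbit element $x_{t-1}$. This proves the first item.

For the second item, consider a finite legal sequence from $\pi$. It extends a legal play ending in $\pi$, so Lemma~\ref{lem:sound} applies to it. Let $B_1,\dots,B_r$ be the blocks of $\pi$ that it removes, listed from the top, and let $v_i$ be the value of $B_i$ at the time of its removal. Each $v_i$ belongs to $\{x_0,\dots,x_{t-1}\}$. For $i<r$ there are three cases.
\begin{itemize}
\item If $B_i$ has type $\Up$, then $B_{i+1}$ is removed next in the same check, and $v_{i+1}=v_i$.
\item If $B_i$ has type $\Low$, then $B_{i+1}$ is removed next in the same check, and $v_{i+1}=f(v_i)$. As $v_{i+1}\neq0$, we have $v_{i+1}>v_i$.
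\item If $B_i$ has type $\Last$, then by its guard $B_{i+1}$ has value at least $v_i$ just before $B_i$ is removed. This value is then incremented and never decreases, so $v_{i+1}>v_i$.
\end{itemize}
Two blocks of type $\Up$ are never adjacent. Thus $v_1,\dots,v_r$ is nondecreasing and contains no value three times, which gives $r\le2t$.
\end{proof}

\section{Enforcing Guards via History-Determinism}\label{sec:automaton}

We now build a PDA $\Aut_f$ over the alphabet $\Sigma=\{\Open,\Next,\Start,\Pop,a,b\}$ that follows the moves announced by its input. It cannot evaluate guards, and so it has runs that pop illegally. We make these runs irrelevant: whenever a guard fails, another transition accepts everything they accept.

\subsection{Guards as Races}

Let $W=1+d+2\max_i p_i$. Consider a check position $\pi$, and put $p=p_{n_1\bmod d}$, so that $d\cdot f(n_1)=p\,n_1$. The \emph{target} of $\pi$ is $N=Wn_1$. The position also has one or two \emph{challenges} $H$, according to the following table.
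\[
\begin{array}{l|l|l}
T_1 & \text{challenge } H & H-N\\ \hline
\Up & (W-1)\,n_1+n_2 & n_2-n_1\\
\Up & (W-d-p)\,n_1+d\,n_2+d\,n_3 & d\,\big(n_2+n_3-n_1-f(n_1)\big)\\
\Low & (W-2p)\,n_1+d\,n_2+d\,n_3 & d\,\big(n_2+n_3-2f(n_1)\big)\\
\Last & (W-1)\,n_1+n_2 & n_2-n_1
\end{array}
\]
By the choice of $W$, all coefficients in the middle column lie between $1$ and $W$.

Let $\prec$ be the order $<$ on $\Nat$ if $T_1=\Up$, and the reverse order $>$ otherwise. Let $H^*$ be the $\prec$-greatest challenge of $\pi$. The last column of the table shows that
\begin{equation}\label{eq:guard}
\text{the guard of $\pi$ holds}\quad\Longleftrightarrow\quad H^*\preceq N.
\end{equation}
For $M\in\Nat$, define
\[ K(M)=a^*\;\cup\;\{a^k b\,w\mid k\prec M,\ w\in\Sigma^*\}. \]
These languages form a chain: $M\preceq M'$ implies $K(M)\subseteq K(M')$. The objects $N$, $H^*$, $\prec$ and $K$ always refer to the position under discussion. They depend only on its top three blocks.

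\begin{lemma}\label{lem:pda}
One can compute from $f$ a real-time safety PDA $\Aut_f$, in which each position $\pi$ is encoded by a configuration $\enc\pi$, with the following properties.
\begin{enumerate}
\item The initial configuration encodes the initial position.
\item If $\pi$ is a build position, then $\enc\pi$ has the $\mu$-successor $\enc{\pi\cdot\mu}$ for each available move $\mu$, and no other successors.
\item If $\pi$ is a check position, then $\enc\pi$ has only $\Pop$-successors. These are a \emph{main} successor, with language $K(N)\cup a^Nb\,L(\enc{\pi\cdot\Pop})$, and for each challenge $H$ a \emph{challenger}, with language $K(H)$.
\item A reachable configuration that does not encode a check position has at most one successor for each letter.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
A block of value $n$ is stored as $n$ stack symbols, of which the topmost shows $n\bmod d$. A linear form $w_1n_1+\dots+w_hn_h$ with positive coefficients is compared with an input $a^kb$ by reading $w_i$ letters $a$ for each symbol popped from the $i$th block. The main successor does this for $N$, and each challenger for its challenge. All of them enter an accepting sink on $b$ if $k$ is $\prec$-smaller than their number. If $k=N$, the main successor has removed exactly the top block and continues from $\enc{\pi\cdot\Pop}$. The transitions and the full proof are in Appendix~\ref{ap:automaton}.
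\end{proof}

\subsection{The Language of the Automaton}

We abbreviate $L(\enc\pi)$ to $L(\pi)$, and $L(\Aut_f)$ to $L_f$.

\begin{lemma}\label{lem:hd}
The automaton $\Aut_f$ is HD. Moreover, for every position $\pi$,
\begin{equation}\label{eq:lang}
L(\pi)=\{\varepsilon\}\cup
\begin{cases}
\bigcup_{\mu\text{ available}}\ \mu\,L(\pi\cdot\mu) & \text{in the build phase,}\\[2pt]
\Pop\,\big(K(N)\cup a^Nb\,L(\pi\cdot\Pop)\big) & \text{in the check phase, if the guard holds,}\\[2pt]
\Pop\,K(H^*) & \text{in the check phase, if the guard fails.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The first case of~\eqref{eq:lang} is immediate from Lemma~\ref{lem:pda}. Let $\pi$ be a check position. The language of every challenger is included in $K(H^*)$.

If the guard holds, then $K(H^*)\subseteq K(N)$ by~\eqref{eq:guard}, so the main successor is greatest. If the guard fails, then $N\prec H^*$. In that case $K(H^*)$ includes both $K(N)$ and $a^Nb\,\Sigma^*$, and hence the whole language of the main successor. So the challenger for $H^*$ is greatest.

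This proves the other two cases of~\eqref{eq:lang}. As there are no other nondeterministic choices, Lemma~\ref{lem:greedy} shows that $\Aut_f$ is HD.
\end{proof}

The \emph{transcript} of a legal play is the word obtained by listing its moves and writing $a^Nb$ after each $\Pop$, where $N$ is the target of the position in which that pop is made.

\begin{lemma}\label{lem:residuals}
If $u$ is the transcript of a legal play ending in $\pi$, then $u^{-1}L_f=L(\pi)$. Moreover, every word $u\in\Sigma^*$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $u$ is the transcript of a legal play.
\item[(b)] $u=v\,\Pop\,a^k$ for some $k\geq0$, where $v$ is the transcript of a legal play ending in a check position.
\item[(c)] $u^{-1}L_f$ is $\emptyset$ or $\Sigma^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{eq:lang} by induction on the play, since no word of $K(N)$ begins with $a^Nb$.

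For the second statement, the empty word satisfies (a), and we use~\eqref{eq:lang} to see what happens when a letter is appended. In case (a), an available move leads to (a) in the build phase and to (b) in the check phase. Any other letter gives the residual $\emptyset$. In case (b), the letter $a$ leads to (b). The letter $b$ leads to (a) if the guard holds and $k=N$, and otherwise gives the residual $\Sigma^*$ or $\emptyset$. Any other letter gives $\emptyset$. Finally, (c) is preserved by every letter.
\end{proof}

\section{Undecidability of Regularity}\label{sec:undec}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
From an expanding function $f$ one can compute a real-time safety HD-PDA $\Aut_f$ with the following properties.
\begin{enumerate}
\item If $f$ halts with running time $t$, then $L(\Aut_f)$ is regular, and every DFA for it has at least $t-1$ states.
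\item If $f$ does not halt, then $L(\Aut_f)$ is not recognised by any DPDA. In particular, it is not regular.
\end{enumerate}
\end{theorem}

The automaton is given by Lemmas~\ref{lem:pda} and~\ref{lem:hd}. The first item is proved in Lemmas~\ref{lem:regular} and~\ref{lem:size}, and the second in Lemma~\ref{lem:nonregular}.

\subsection{The Halting Case}

\begin{lemma}\label{lem:regular}
If $f$ halts then $L_f$ is regular.
\end{lemma}

\begin{proof}
Define the \emph{view} of a position as its phase together with its top $2t+3$ blocks, or all its blocks if it has fewer. By the first item of Lemma~\ref{lem:bounded}, legal positions have finitely many views. We claim that legal positions $\pi$ and $\pi'$ with the same view satisfy $L(\pi)=L(\pi')$.

If the view contains the root block then $\pi=\pi'$. Otherwise, let $\beta$ and $\beta'$ be the parts of the two stacks that lie below the view. We show by induction on its length that a sequence $\mu$ is legal from $\pi$ if and only if it is legal from $\pi'$, and that in this case $\pi\cdot\mu$ and $\pi'\cdot\mu$ have the same phase and have stacks $\alpha\beta$ and $\alpha\beta'$, for a common $\alpha$ of at least three blocks. Indeed, in two positions of this form the same moves are available and the guards agree. A move alters at most the top two existing blocks, so it has the same effect on $\alpha$ in both. By the second item of Lemma~\ref{lem:bounded}, at least three blocks of the view remain on the stack afterwards.

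Consequently, for every legal $\mu$, the positions $\pi\cdot\mu$ and $\pi'\cdot\mu$ fall under the same case of~\eqref{eq:lang}, with the same available moves and the same $N$, $H^*$ and $K$. An induction on the length of $w$, for all legal $\mu$ simultaneously, now shows that $w\in L(\pi\cdot\mu)$ if and only if $w\in L(\pi'\cdot\mu)$. Taking $\mu$ empty proves the claim.

Hence there are finitely many languages $L(\pi)$ with $\pi$ legal. These cover the residuals in case (a) of Lemma~\ref{lem:residuals}. A residual in case (b) has the form $(\Pop\,a^k)^{-1}L(\pi)$ for a legal check position $\pi$. For fixed $\pi$, by~\eqref{eq:lang}, it is the same for all $k>\max(N,H^*)$. So each of the finitely many languages $L(\pi)$ contributes finitely many such residuals. Case (c) adds at most two more.
\end{proof}

\begin{lemma}\label{lem:size}
If $f$ halts then $L_f$ has at least $t-1$ residuals.
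\end{lemma}

\begin{proof}
For $0\le m<t-1$, Lemma~\ref{lem:complete} provides a legal check position $\pi_m$ whose top block is $(\Last,x_m)$ and whose guard holds. By Lemma~\ref{lem:residuals}, $L(\pi_m)$ is a residual of $L_f$. By~\eqref{eq:lang}, it contains $\Pop\,a^kb$ exactly when $k\ge Wx_m$. These residuals are therefore pairwise distinct.
\end{proof}

\subsection{The Non-Halting Case}

We use the following classical facts~\cite{HU79}. The languages of DPDA are closed under complement and under the operation $\mathrm{Min}$, which keeps the words of a language that have no proper prefix in it. Context-free languages are closed under intersection with regular languages and under finite-state transductions. A context-free language over one letter is regular.

\begin{lemma}\label{lem:nonregular}
If $f$ does not halt then no DPDA recognises $L_f$.
\end{lemma}

\begin{proof}
Suppose that some DPDA recognises $L_f$. Then the language
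\[ S=\mathrm{Min}(\Sigma^*\setminus L_f)\cap\Sigma^*bb \]
is context-free. Since $L_f$ is closed under prefixes, $S$ consists of the words $ub$ such that $u$ ends with $b$, $u\in L_f$ and $ub\notin L_f$.

Such a word $u$ satisfies neither (b) nor (c) of Lemma~\ref{lem:residuals}, so it is the transcript of a legal play that ends with a pop. Conversely, every such transcript $u$ has $ub\in S$, because by~\eqref{eq:lang} each language $L(\pi)$ contains $\varepsilon$ and does not contain $b$.

Now consider the language
\[ U=\{a^k\mid \text{some word of $S$ ends with }\Pop\,a^kbb\}. \]
It is the image of $S$ under a finite-state transduction, so it is context-free, and thus regular. On the other hand, Lemmas~\ref{lem:sound} and~\ref{lem:complete} show that the values removed in legal plays are exactly the orbit elements. Hence $U=\{a^{Wx_m}\mid m\in\Nat\}$. Since $x_{m+1}\ge(1+1/d)\,x_m$, this language is infinite and has unbounded gaps between consecutive lengths. It is therefore not regular, a contradiction.
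\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:binary}
Two input letters suffice. Let $h$ be a morphism that encodes the six letters of $\Sigma$ by distinct words in $\{0,1\}^3$. By storing up to two bits in the state, and simulating a transition on every third bit, we obtain a real-time safety HD-PDA for $L'=\{h(u)v\mid u\in L_f,\ |v|\le2\}$. If $L_f$ is regular, so is $L'$. Conversely, $L_f=h^{-1}(L')$, so a DPDA for $L'$ yields one for $L_f$, and a DFA for $L'$ yields one for $L_f$ with the same states.
\end{remark}

\subsection{Consequences}

Since history-determinism of PDA is undecidable, we regard regularity of HD-PDA as a promise problem: an algorithm has to be correct only on automata that are HD.

\begin{corollary}\label{cor:undec}
Regularity of HD-PDA is $\Sigma^0_1$-complete, and hence undecidable. Hardness holds already for real-time safety automata over two letters. It also holds with the regular languages replaced by any class that includes them and is included in the deterministic context-free languages.
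\end{corollary}

\begin{proof}
The halting problem for two-counter machines is $\Sigma^0_1$-complete~\cite{Min67}, so hardness follows from Proposition~\ref{prop:conway}, Theorem~\ref{thm:main} and Remark~\ref{rem:binary}.

For the upper bound, let $\Aut$ be an HD-PDA, possibly with $\varepsilon$-transitions. We enumerate all DFA $\mathcal D$ and test whether $L(\Aut)=L(\mathcal D)$. The inclusion $L(\Aut)\subseteq L(\mathcal D)$ is decidable for every PDA. The converse inclusion is decided by a game, as is universality in~\cite{GJLZ24}. Adam spells out prefixes of words of $L(\mathcal D)$ letter by letter, and Eve builds a run of $\Aut$. She must consume each letter after finitely many transitions, and must be in an accepting state whenever the word just read belongs to $L(\mathcal D)$. If she wins then $L(\mathcal D)\subseteq L(\Aut)$, and if this inclusion holds then she wins by following a resolver. This is a pushdown game with an $\omega$-regular winning condition, so its winner is computable~\cite{Wal01}.
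\end{proof}

The next consequence is obtained in the usual way for non-recursive size gaps~\cite{MF71,Har80}.

\begin{corollary}
There is no computable function $g$ such that every HD-PDA of size $n$ with a regular language has an equivalent DFA of size at most $g(n)$. The same holds with nondeterministic finite automata or DPDA in place of DFA.
\end{corollary}

\begin{proof}
Suppose that $g$ exists. By Theorem~\ref{thm:main}, an expanding function $f$ that halts has running time at most $g(n)+1$, where $n$ is the size of $\Aut_f$. Halting would then be decidable. A computable bound for nondeterministic finite automata would give one for DFA by the subset construction. So would a bound for DPDA, since a DPDA with a regular language has an equivalent DFA of at most doubly exponential size~\cite{Val75}.
\end{proof}

On infinite words, a real-time safety PDA accepts the words on which it has an infinite run. It is HD if a resolver builds such a run on every accepted word~\cite{LZ22}.

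\begin{corollary}
It is undecidable whether a real-time safety HD-PDA on infinite words recognises an $\omega$-regular language.
\end{corollary}

\begin{proof}
Let $L_\infty$ be the set of infinite words accepted by $\Aut_f$. Every finite prefix of a word of $L_\infty$ is in $L_f$. Conversely, if all finite prefixes of $w$ are in $L_f$, then the resolver of Lemma~\ref{lem:hd} builds an infinite run on $w$. So $\Aut_f$ is HD on infinite words, and $L_\infty$ is $\omega$-regular if $L_f$ is regular.

By Lemma~\ref{lem:residuals} and~\eqref{eq:lang}, every word of $L_f$ can be extended within $L_f$ by one of the letters $\Open$, $\Pop$ and $a$. Thus $L_f$ is exactly the set of finite prefixes of $L_\infty$, and it is regular if $L_\infty$ is $\omega$-regular. By Theorem~\ref{thm:main}, $L_\infty$ is therefore $\omega$-regular if and only if $f$ halts.
\end{proof}

\section{Conclusions}

History-deterministic pushdown automata behave like deterministic ones when they are compared with a given regular language. We have shown that they behave like nondeterministic ones when the regular language has to be found: its existence is undecidable, and the size of its minimal automaton has no computable bound. Very little nondeterminism is needed for this, as the resolver of our automata only evaluates linear inequalities between the lengths of the top three blocks of the stack.

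The construction does use an unbounded number of nondeterministic choices along a run, and an unbounded number of alternations between pushing and popping. We leave open whether regularity of HD-PDA becomes decidable when either of these is bounded.

\appendix

\section{Appendix of Section~\ref{sec:prelim}}\label{ap:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:conway}]
Let the machine have instructions $1,\dots,s$ and start at instruction $1$. Associate the primes $2$ and $3$ with its two counters, and distinct primes $q_1,\dots,q_s>5$ with its instructions. Let $d=6\,q_1\cdots q_s$, and choose $e$ with $5^e>d$.

We define a rational number $r(n)$ for each $n\ge1$. If no $q_\ell$ divides $n$, let $r(n)=q_1$. Otherwise, take the least $\ell$ such that $q_\ell$ divides $n$.
\begin{itemize}
\item If instruction $\ell$ halts, let $r(n)=0$.
\item If it increments the counter with prime $\kappa$ and goes to $\ell'$, let $r(n)=\kappa q_{\ell'}/q_\ell$.
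\item Otherwise it tests the counter with prime $\kappa$, going to $\ell'$ if it is zero, and decrementing it and going to $\ell''$ if not. Let $r(n)=q_{\ell'}/q_\ell$ if $\kappa\nmid n$, and $r(n)=q_{\ell''}/(\kappa q_\ell)$ if $\kappa\mid n$.
\end{itemize}
The number $r(n)$ depends only on $n\bmod d$, and both $d\,r(n)$ and $n\,r(n)$ are natural numbers. In particular, $r(n)$ is either $0$ or at least $1/d$. Hence $f(n)=5^e\,r(n)\,n$, with $f(0)=0$, is an expanding function, with coefficients $p_{n\bmod d}=5^e d\,r(n)$.

By induction on $i$, if after $i$ steps the machine is at instruction $\ell$ with counter values $c_1$ and $c_2$, then $x_{i+1}=5^{e(i+1)}\,2^{c_1}3^{c_2}q_\ell$. The orbit therefore reaches $0$ exactly when the machine reaches a halting instruction.
\end{proof}

\section{Appendix of Section~\ref{sec:automaton}}\label{ap:automaton}

This section gives the full proof of Lemma~\ref{lem:pda}.

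\paragraph{Encoding positions.}
The stack symbols are the pairs $[T,z]$, where $T$ is a type and $z\in\{\star,0,\dots,d-1\}$. The bottom symbol is $[\Root,\star]$. A block $(T,n)$ is encoded, from the top, by the $n$ symbols
\[ [T,n\bmod d]\;[T,(n-1)\bmod d]\;\cdots\;[T,2\bmod d]\;[T,\star]. \]
Thus $\star$ marks the deepest symbol of a block. Define the \emph{residue} of $[T,z]$ as $z$ if $z\ne\star$, and as $1\bmod d$ otherwise. The top symbol of a block then shows its type, its value modulo $d$, and whether its value is $1$. The configuration $\enc\pi$ has the phase of $\pi$ as its state, and the concatenation of the encoded blocks as its stack.

\paragraph{States.}
A \emph{racer} $\rho$ consists of a type $T_\rho\ne\Root$, a role, which is either main or challenger, and weights $w_1,\dots,w_h\in\{1,\dots,W\}$ with $1\le h\le3$. The states of $\Aut_f$ are the initial state $\Build$, the state $\Chk$, a sink $\top$, and for each racer $\rho$ the states
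\[ (\rho,i,j)\quad\text{for }1\le i\le h\text{ and }0\le j<w_i,\qquad (\rho,=),\qquad (\rho,>). \]
All states are accepting.

\paragraph{Transitions.}
Let $X$ be the top stack symbol. The following list is exhaustive, and the stack is unchanged unless stated otherwise.
\begin{itemize}
\item In the state $\Build$, the letter $\Open$ pushes $[\Last,\star]$. The letter $\Next$ pushes $[\Up,\star]$ if $X$ has type $\Low$ or $\Last$, and pushes $[\Low,\star]$ if $X$ has type $\Up$. These transitions stay in $\Build$. The letter $\Start$ leads to $\Chk$ if $X=[\Up,\star]$.

\item In the state $\Chk$, let $X$ have type $T\ne\Root$ and residue $z$. The letter $\Pop$ leads to $(\rho,1,0)$ for each of the following racers $\rho$ of type $T$: the main racer with the single weight $W$, and for each challenge listed for $T$, the challenger whose weights are the coefficients of that challenge with $p=p_z$.

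\item In a state $(\rho,i,j)$ with $j+1<w_i$, the letter $a$ leads to $(\rho,i,j+1)$.

\item In a state $(\rho,i,w_i-1)$, the letter $a$ removes $X$, unless $X$ is the bottom symbol. It leads to $(\rho,i,0)$ if $X$ is not marked by $\star$, to $(\rho,i+1,0)$ if $X$ is marked and $i<h$, and to $(\rho,=)$ if $X$ is marked and $i=h$.

\item In the states $(\rho,=)$ and $(\rho,>)$, the letter $a$ leads to $(\rho,>)$.

\item The letter $b$ leads to $\top$ from the states $(\rho,i,j)$ with $T_\rho=\Up$, and from the states $(\rho,>)$ with $T_\rho\ne\Up$.

\item In a state $(\rho,=)$ of a main racer, the letter $b$ leads to $\Chk$ if $T_\rho\ne\Last$. If $T_\rho=\Last$, it leads to $\Build$ and pushes $[T,(z+1)\bmod d]$, where $T$ and $z$ are the type and residue of $X$.

\item In the state $\top$, every letter leads to $\top$.
\end{itemize}

\paragraph{Correctness.}
Items 1 and 2 of the lemma hold by construction.

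For item 3, let $\pi$ be a check position. Consider a racer $\rho$ launched from $\enc\pi$, and let $M=w_1n_1+\dots+w_hn_h$. This is the target $N$ for the main racer, and the corresponding challenge for a challenger. For $i=1,\dots,h$ in turn, the racer reads $w_i$ letters $a$ for each symbol of the $i$th block. The exception for the bottom symbol does not affect this count, since the root can only be the last of these $h$ blocks. So the racer can read every word $a^k$, after which it is in a state $(\rho,i,j)$ if $k<M$, in $(\rho,=)$ if $k=M$, and in $(\rho,>)$ if $k>M$.

A subsequent $b$ therefore leads to $\top$ exactly when $k\prec M$. Together with $a^*$, this accounts for the language $K(M)$. The only other way to leave the race is for the main racer to read $b$ after $a^N$. At that point it has removed precisely the top block, which is not the root. The transition on $b$ then sets the phase, and extends the new top block by one symbol if the removed block had type $\Last$. The resulting configuration is $\enc{\pi\cdot\Pop}$, which proves item 3.

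This analysis also shows, by induction along a run, that every reachable configuration with state $\Build$ or $\Chk$ encodes a position. Since $\Chk$ is the only state with a nondeterministic choice, item 4 follows. \qed

\end{document}
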